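\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\title[The Zak transform on dissipative $G$-spaces]{The Zak transform on dissipative $G$-spaces for arbitrary locally compact groups}
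\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\"ustel showed that the Zak transform of a strongly proper action is a Hilbert space isomorphism onto an explicit direct integral, provided that the group is abelian or second countable, unimodular and of type I, and that a measurable fundamental domain is given. We remove all hypotheses on the group and determine the exact class of actions. For a continuous action of any locally compact group on any locally compact space with a quasi-invariant Radon measure, a Zak transform exists if and only if the action is dissipative. It is then unitary, and its range is described by the stabilizers. The main tool is a selection theorem without countability assumptions: every proper action has a fundamental domain that is measurable for all Radon measures on the orbit space at once. Lusin measurability can be achieved for all proper actions of a group exactly when the group is metrizable.
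\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The classical Zak transform restricts a function on $\R^d$ to the cosets of a lattice and takes the Fourier transform on each coset. It goes back to Gelfand \cite{Gel}, Weil \cite{Weil} and Zak \cite{Zak}, and it underlies both Bloch--Floquet theory and much of Gabor analysis.

The construction has been carried over to many group actions. Countable groups acting on a measure space with a tiling set are treated in \cite{HSWW,BHPat1} in the abelian case, and in \cite{BHPar,BHPat2} in general, where the group von Neumann algebra replaces the dual group. Iverson treats translations by abelian \cite{Iv1} and by compact \cite{Iv2} subgroups of a second countable group.

Our starting point is the theorem of J\"ustel \cite[Thms.~3.4 and 4.7]{Ju}, which allows both continuous non-abelian groups and non-trivial stabilizers. For a locally compact Hausdorff (lcH) group $G$ acting on an lcH space $X$, it identifies $L^2(X)$ with a direct integral over a fundamental domain and the dual of $G$. It has four hypotheses:
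\begin{enumerate}
\item[(a)] $G$ is abelian, or second countable, unimodular and of type I;
\item[(b)] the action is strongly proper, that is, proper with paracompact orbit space;
\item[(c)] the measure is quasi-invariant with continuous Radon--Nikodym derivatives;
\item[(d)] a measurable fundamental domain is given.
\end{enumerate}
Whether a fundamental domain as in (d) exists is left open in \cite[Sec.~2.3]{Ju}, apart from special cases.

We show that (a), (d) and the continuity in (c) can be deleted, and that (b) can be replaced by a condition that is necessary as well as sufficient. Let $\mu$ be a Radon measure on $X$ whose null sets are preserved by $G$. The action is called \emph{dissipative} if every set of positive measure contains a compact set $K$ of positive measure with $\int_G\mu(K\cap gK)\d g<\infty$. For every dissipative action we construct a fundamental domain $F$ of an invariant set of full measure, and we prove that the Zak transform is a Hilbert space isomorphism
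\[
\calZ:L^2(X,\mu)\longrightarrow\int_F^\oplus L^2(\widehat G)\,p_{G_{x_0}}\d\mu_F(x_0)
\]
that turns the action into modulation (Theorem \ref{thm:Zak}). Here $L^2(\widehat G)$ is the Plancherel space of $G$, and $p_{G_{x_0}}$ is the projection defined by the stabilizer of $x_0$. Conversely, if the action is not dissipative, no choice of base points, measures and weights makes a transform of this kind bounded, injective and equivariant (Theorem \ref{thm:converse}).

Suppose for a moment that $G$ and $X$ are both second countable. Then the structure of dissipative actions is known from the work of Avraham-Re'em and Peterzil \cite{AP}: up to null sets, they are the actions with compact stabilizers and a Borel transversal. In that case Theorem \ref{thm:Zak} can also be obtained by combining their results with the Plancherel theorems of Duflo and Moore \cite{DM} and of Terp \cite{Terp}, which we use as well. Their methods come from descriptive set theory and do not extend to the setting of \cite{Ju}, where $X$ is any lcH space and $G$ may be any abelian lcH group. Three new steps are needed.

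First, we show that a dissipative action becomes strongly proper after a null set is discarded and the topology is refined (Proposition \ref{prop:model}). This gives a Weil formula (Theorem \ref{thm:Weil}).

Second, we prove that the orbit map of every proper action has a universally measurable section (Theorem \ref{thm:section}). For quotients of a group by a closed subgroup, sections were constructed by Feldman and Greenleaf \cite{FG}, Graf and M\"agerl \cite{GM}, Kupka \cite{Kup} and Kehlet \cite{Keh}. Related results for free actions of compact metrizable groups are due to Johnson \cite{Joh}. For general non-metrizable compact spaces, measurable selection can fail \cite{Los}. Our proof uses the homogeneity of the orbits, and no structure theory of $G$. The section is Lusin measurable when $G$ is metrizable, whereas every non-metrizable group has a proper action without any Lusin measurable section (Theorem \ref{thm:Lusin}).

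Third, since Lusin measurability is not available in general, surjectivity of the transform needs a separate argument. It is supplied by the approximation result in Lemma \ref{lem:approx}.

Section \ref{sec:Weil} contains the reduction to proper actions, and Section \ref{sec:domains} deals with fundamental domains. The Zak transform is studied in Section \ref{sec:Zak}, and Section \ref{sec:applications} gives applications. A reader who is only interested in proper actions with a given Weil formula needs from Section \ref{sec:Weil} just the conventions, Lemma \ref{lem:orbital} and Definition \ref{def:Weil}.

\section{The Weil formula for dissipative $G$-spaces}\label{sec:Weil}

\subsection{Dissipative $G$-spaces}

Throughout, $G$ is an lcH group with left Haar measure $m$, also written $\mathrm dg$, and modular function $\Delta$, so that $m(Bh)=\Delta(h)m(B)$. The regular representations on $L^2(G)$ are
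\[
\lambda(h)u(g)=u(h^{-1}g),\qquad R_hu(g)=\Delta(h)^{1/2}u(gh).
\]
The group acts continuously on an lcH space $X$, and $G_x$ is the stabilizer of $x$. For compact sets $K,L\subseteq X$, the transporter $G_{K,L}=\{g\mid gK\cap L\neq\emptyset\}$ is closed. The action is \emph{proper} if all these transporters are compact. We abbreviate $G_{K,x}=G_{K,\{x\}}$ and note that $G_{K,hx}=hG_{K,x}$.

Since no countability is assumed, we fix our conventions for measures, following \cite[Ch.~41]{Fr}. A Radon measure is complete, measures all Borel sets, is finite on compact sets, and is inner regular with respect to compact sets. A set is measurable as soon as its intersection with each compact set is. This applies to Haar measure as well. It corresponds to Bourbaki's essential integral and gives the usual $L^2$-spaces. \emph{Elements of $L^2$ are always represented by Borel functions that vanish outside a $\sigma$-compact set.} We use the following standard facts.
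\begin{enumerate}
\item[(R1)] If $(u_i)$ is a downward directed family of upper semicontinuous functions with values in $[0,\infty)$, then $\int_C\inf_iu_i=\inf_i\int_Cu_i$ for every compact set $C$. Hence, on any $\sigma$-compact set, $\inf_iu_i$ agrees almost everywhere with the infimum of a countable subfamily.
\item[(R2)] Every set of positive measure contains a \emph{self-supporting} set. By this we mean a non-empty compact set whose non-empty relatively open subsets all have positive measure.
\item[(R3)] Fubini's theorem holds for compact subsets of a product, and the measure of the slices is upper semicontinuous.
\end{enumerate}
In particular, for a Radon measure $\mu$ on $X$ and compact sets $C\subseteq G$ and $K,L\subseteq X$,
\begin{equation}\label{Fubini}
\int_C\mu(L\cap gK)\d g=\int_Lm(C\cap G_{K,x})\d\mu(x).
\end{equation}

\begin{definition}[Dissipative $G$-space]\label{def:dissipative}
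The pair $(X,\mu)$ is a nonsingular $G$-space if $\mu$ is a Radon measure and $G$ maps null sets to null sets. It is dissipative if, in addition, every set of positive measure contains a compact set $K$ with
\begin{equation}\label{dissipative}
\mu(K)>0\qquad\text{and}\qquad\int_G\mu(K\cap gK)\d g<\infty.
\end{equation}
\end{definition}

In the second countable case, such actions are called totally dissipative in \cite{AP}. Every nonsingular $G$-space carries the unitary representation
\[
\kappa(h)f(x)=\Big(\frac{\mathrm d(h_*\mu)}{\mathrm d\mu}(x)\Big)^{1/2}f(h^{-1}x),\qquad f\in L^2(X,\mu).
\]

Proper actions are dissipative for every quasi-invariant measure. So are the more general Cartan actions of \cite[Def.~2.1]{Ju}, because each point then has a compact neighborhood $K$ with $G_{K,K}$ compact. The class is much larger than this. For example, an irrational rotation of the circle is dissipative for any finite quasi-invariant measure carried by one orbit, although every orbit is dense.

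\subsection{Proper models}

We first turn the integral condition \eqref{dissipative} into a topological one. We write $g_n\to\infty$ if every compact subset of $G$ contains $g_n$ for only finitely many $n$.

\begin{lemma}[$\sigma$-compact transporters]\label{lem:sigma}
Let $(X,\mu)$ be a nonsingular $G$-space. Let $K$ be a self-supporting set such that $\limsup_ng_nK$ is null whenever $g_n\to\infty$. Then $G_{K,L}$ is $\sigma$-compact for every compact $L\subseteq X$.
\end{lemma}

\begin{proof}
Let $V\supseteq L$ be open and relatively compact, and let $G_0$ be an open $\sigma$-compact subgroup of $G$. Every translate of $K$ is self-supporting, so $\mu(gK\cap V)>0$ for $g\in G_{K,L}$. Suppose that $G_{K,L}$ meets uncountably many cosets of $G_0$. Then there are $\delta>0$ and $g_1,g_2,\dots$ in distinct cosets with $\mu(g_nK\cap V)\geq\delta$. We have $g_n\to\infty$, and $\mu(V)<\infty$ gives $\mu(\limsup_ng_nK)\geq\delta$, a contradiction. So the closed set $G_{K,L}$ lies in a $\sigma$-compact set.
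\end{proof}

The next statement extends part of the recurrence theorem \cite[Thm.~B]{AP} to arbitrary groups and spaces.

\begin{proposition}[Compact transporters]\label{prop:transporter}
A nonsingular $G$-space is dissipative if and only if every set of positive measure contains a compact set $K$ of positive measure for which $G_{K,K}$ is compact.
\end{proposition}

\begin{proof}
If $G_{K,K}$ is compact, the integral in \eqref{dissipative} is finite. Conversely, let $K$ satisfy \eqref{dissipative}. We look for a suitable subset of $K$. Fix a compact neighborhood $U$ of $e$ and put $\phi(x)=m(U\cap G_{K,x})$. Then
\begin{equation}\label{phi}
m(gU\cap G_{K,x})=\phi(g^{-1}x),\qquad g\in G,\ x\in X.
\end{equation}

Suppose that $\phi$ vanishes on a compact set $K_0\subseteq K$. For any $x\in X$ and $g\in G_{K_0,x}$, the set $gU\cap G_{K_0,x}$ is null by \eqref{phi}. Hence $G_{K_0,x}$ is null. Now \eqref{Fubini}, applied to $K_0$ with $C=U$ and $L=UK_0$, gives $\int_U\mu(gK_0)\d g=0$, so $\mu(K_0)=0$. Thus $\phi>0$ almost everywhere on $K$. We choose $\eps>0$ and a self-supporting set $K_1\subseteq K$ on which $\phi\geq\eps$.

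Let $C\subseteq G$ be compact. By \eqref{phi} we have $m(CU\cap G_{K,x})\geq\eps$ for $x\in CK_1$, so \eqref{Fubini} yields
\[
\eps\,\mu(K\cap CK_1)\leq\int_{CU}\mu(K\cap gK)\d g.
\]
Given $\delta>0$, choose a compact set $C_0$ with $\int_{G\setminus C_0}\mu(K\cap gK)\d g\leq\eps\delta$, and an open relatively compact set $O_\delta\supseteq C_0U^{-1}$. If $C$ misses $O_\delta$, then $CU$ misses $C_0$. Passing to increasing unions, we obtain
\begin{equation}\label{tail}
\mu(K\cap SK_1)\leq\delta\quad\text{for every $\sigma$-compact }S\subseteq G\setminus O_\delta.
\end{equation}

Let $g_n\to\infty$. For fixed $k$ we also have $g_k^{-1}g_n\to\infty$, so $K\cap\limsup_ng_k^{-1}g_nK_1$ is null by \eqref{tail}. Translating by $g_k$ and taking the union over $k$ shows that $\limsup_ng_nK_1$ is null. By Lemma \ref{lem:sigma}, $G_{K_1,K_1}$ is $\sigma$-compact.

Finally, apply \eqref{tail} with $\delta=\mu(K_1)/2$ and $S=G_{K_1,K_1}\setminus O_\delta$. It shows that $K_1\setminus SK_1$ contains a compact set $K_2$ of positive measure. The closed set $G_{K_2,K_2}$ lies in $G_{K_1,K_1}\setminus S\subseteq O_\delta$, so it is compact.
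\end{proof}

\begin{definition}[Proper model]
A proper model of a nonsingular $G$-space $(X,\mu)$ is an invariant set $X_0\subseteq X$ with null complement, together with an lcH topology on $X_0$ that contains the induced one, such that the action on $X_0$ is continuous and proper and the restriction of $\mu$ to $X_0$ is a Radon measure.
\end{definition}

\begin{proposition}[Existence of a proper model]\label{prop:model}
Every dissipative $G$-space has a proper model that is a topological sum of invariant sets $X_i=GK_i$ with $K_i$ compact. In particular, the action on this model is strongly proper.
\end{proposition}

\begin{proof}
By Zorn's lemma there is a maximal family of self-supporting sets $K_i$ such that each $G_{K_i,K_i}$ is compact and the sets $X_i=GK_i$ are pairwise disjoint. If $g_n\to\infty$, then $\limsup_ng_nK_i$ is empty. Lemma \ref{lem:sigma} therefore shows that $X_i\cap L=G_{K_i,L}K_i\cap L$ is $\sigma$-compact for every compact $L\subseteq X$.

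If $X_i$ meets an open set $V$, then $\mu(X_i\cap V)>0$. So a relatively compact open set meets only countably many $X_i$. It follows that $X_0=\bigcup_iX_i$ is measurable. Its complement is invariant, and it is null by maximality, Proposition \ref{prop:transporter} and (R2).

Fix $i$, and write $K=K_i$ and $Q=G_{K,K}$. Give $X_i$ the quotient topology of the map $a:G\times K\to X_i$, $a(g,x)=gx$. This topology contains the induced one, so it is Hausdorff. For compact $C\subseteq G$ we have $a^{-1}(CK)\subseteq CQ\times K$. Hence the fibers of $a$ are compact, and for closed $B\subseteq G\times K$ the set
\[
(C\times K)\cap a^{-1}(a(B))=(C\times K)\cap a^{-1}\big(a(B\cap(CQ\times K))\big)
\]
is closed. As $C$ is arbitrary, $a(B)$ is closed. Thus $a$ is a perfect map.

By the basic properties of perfect maps \cite[Sec.~3.7]{En}, $X_i$ is locally compact, each compact subset of $X_i$ lies in some $CK$, and $\mathrm{id}_G\times a$ is a quotient map. The last fact shows that the action on $X_i$ is continuous. It is proper because $G_{CK,CK}\subseteq CQC^{-1}$.

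Give $X_0$ the sum topology. The old and the new topology agree on each compact set $CK_i$. Every new compact set is covered by finitely many such sets, and for every old compact set $L$, the set $L\cap X_0$ is covered by countably many of them. So measurability in $X_0$ can be tested on the sets $CK_i$, and $\mu$ is inner regular with respect to the new compact sets. Hence it is a Radon measure for the new topology.
\end{proof}

\subsection{The Weil formula}

For a proper action, the orbit space $Y=G\backslash X$ is lcH and the orbit map $\pi:X\to Y$ is open. For a function $f$ on $X$ we put
\[
f_x(g)=f(g^{-1}x),\qquad Af(\pi(x))=\int_Gf_x(g)\d g.
\]
Note that
\begin{equation}\label{equivariance}
f_{hx}=\lambda(h)f_x,\qquad h\in G,\ x\in X.
\end{equation}
For a compact subgroup $H$, let $L^2(G)^H$ be the space of vectors fixed by $\lambda(H)$. The following facts are standard, compare \cite[VII, \S2]{BouI} and \cite[Sec.~2.2]{Ju}.

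\begin{lemma}[Integration along orbits]\label{lem:orbital}
Let $G$ act properly on $X$, and let $\nu$ be a Radon measure on $Y$.
\begin{enumerate}
\item[(i)] For $f\in C_c(X)$, the map $x\mapsto f_x$ is continuous from $X$ to $L^2(G)$, and $Af\in C_c(Y)$.
\item[(ii)] For each $x$, the set $\{f_x\mid f\in C_c(X)\}$ is a dense subspace of $L^2(G)^{G_x}$.
\item[(iii)] There is a unique Radon measure $\nu^\#$ on $X$ such that
\begin{equation}\label{Weil}
\int_Xf\d\nu^\#=\int_YAf\d\nu
\end{equation}
for all Borel functions $f\geq0$ that vanish outside a $\sigma$-compact set. It satisfies $h_*\nu^\#=\Delta(h)\nu^\#$, and preimages under $\pi$ of $\nu$-null sets are $\nu^\#$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
See the appendix.
\end{proof}

\begin{definition}[Weil model]\label{def:Weil}
A Weil model of $(X,\mu)$ consists of a proper model $X_0$, a Radon measure $\nu$ on $G\backslash X_0$, and a measurable function $q:X_0\to(0,\infty)$ with $q\mu=\nu^\#$.
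\end{definition}

A Weil $G$-space in the sense of \cite[Def.~2.5]{Ju} is its own Weil model, with $q=1$.

\begin{theorem}[Weil formula for dissipative $G$-spaces]\label{thm:Weil}
Every dissipative $G$-space has a Weil model.
\end{theorem}

\begin{proof}
Take the model of Proposition \ref{prop:model}, and let $L_i$ be a compact neighborhood of $K_i$ in $X_i$. The orbit space is the sum of the compact spaces $\pi(X_i)$. On $\pi(X_i)$ we define $\nu$ as the image of $\mu|_{L_i}$. Each compact subset of $X_i$ is covered by finitely many translates of $L_i$. Hence a Borel set $B\subseteq\pi(X_i)$ is $\nu$-null exactly when $\pi^{-1}(B)$ is $\mu$-null.

Let $K\subseteq X_i$ be compact. Since $A1_K(\pi(x))=m(G_{K,x})$, equations \eqref{Weil} and \eqref{Fubini} give
\begin{align*}
\nu^\#(K)=0&\iff m(G_{K,x})=0\text{ for $\mu$-almost every }x\in X_i\\
&\iff\int_G\mu(L\cap gK)\d g=0\text{ for all compact }L\subseteq X_i.
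\end{align*}
The last condition holds if $\mu(K)=0$. It fails if $\mu(K)>0$, as one sees by taking $L=UK$ with $U$ a compact neighborhood of $e$. So $\mu$ and $\nu^\#$ have the same compact null sets. The Radon--Nikodym theorem for Radon measures \cite[V, \S5]{BouI}, which needs no $\sigma$-finiteness, provides $q$.
\end{proof}

\section{Fundamental domains of proper actions}\label{sec:domains}

In this section $G$ acts properly on $X$, and $Y=G\backslash X$. We do not assume that $Y$ is paracompact. A \emph{section} is a map $s:Y\to X$ with $\pi\circ s=\mathrm{id}$, and its image $F=s(Y)$ is a \emph{fundamental domain}.

\subsection{Existence of measurable sections}

\begin{definition}[Measurable section]\label{def:section}
Let $\nu$ be a Radon measure on $Y$. A section $s$ is $\nu$-measurable if
\begin{enumerate}
\item[(i)] $f\circ s$ is $\nu$-measurable for every $f\in C_c(X)$, and
\item[(ii)] for every compact $C\subseteq Y$, some $\sigma$-compact subset of $X$ contains $s(y)$ for almost every $y\in C$.
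\end{enumerate}
It is universally measurable if it is $\nu$-measurable for every Radon measure $\nu$.
\end{definition}

Condition (ii) is automatic if $G$ is $\sigma$-compact. If $s$ is $\nu$-measurable, a cut-off argument shows that $u\circ s$ is measurable for every continuous function $u$ on $X$. In particular, for $f\in C_c(X)$ and $\xi\in L^2(G)$, the function $y\mapsto\|f_{s(y)}-\xi\|$ is measurable. By (ii), the map $y\mapsto f_{s(y)}$ is also essentially separably valued on compact sets. It is therefore strongly measurable, and Lusin's theorem applies to it.

\begin{theorem}[Universally measurable sections]\label{thm:section}
Every proper action of an lcH group on an lcH space has a universally measurable section.
\end{theorem}

We choose the point $s(y)$ by transfinitely many successive decisions. The difficulty is to show that, almost everywhere, each decision depends on only countably many earlier ones. For this we detect strict inclusions of compact metric spaces by the sizes of their separated subsets, a device that goes back to Whitney \cite{Wh}.

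\begin{proof}
\emph{Step 1: a local section.} Let $b\in C_c(X)$ be real-valued with $K=\{b\geq1\}$ non-empty, and put $C=\pi(K)$. Enumerate $C_c(X)$ by ordinals as $(f^\alpha)_{\alpha<\gamma}$, with $f^0=b$. Put
\[
\Theta_\alpha(x)=(f^\alpha)_x\in L^2(G),\qquad M_\alpha=\Theta_\alpha(K).
\]
Each $M_\alpha$ is a compact metric space. Since $\Theta_\alpha(x)$ is a continuous function with value $f^\alpha(x)$ at $e$,
\begin{equation}\label{evaluation}
\Theta_\alpha(x)=\Theta_\alpha(x')\quad\text{implies}\quad f^\alpha(x)=f^\alpha(x').
\end{equation}
Let $\calK(M_\alpha)$ be the space of non-empty compact subsets of $M_\alpha$. Its Borel $\sigma$-algebra is generated by the sets $\{S\mid S\cap B\neq\emptyset\}$ with $B$ closed. By the Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Kec}, there is a Borel map $c_\alpha:\calK(M_\alpha)\to M_\alpha$ with $c_\alpha(S)\in S$.

For $y\in C$ define recursively
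\begin{align*}
E_\alpha(y)&=\{x\in K\mid\pi(x)=y,\ \Theta_\beta(x)=t_\beta(y)\text{ for all }\beta<\alpha\},\\
t_\alpha(y)&=c_\alpha\big(\Theta_\alpha(E_\alpha(y))\big).
\end{align*}
The compact sets $E_\alpha(y)$, $\alpha\leq\gamma$, are non-empty. This follows from the choice of $t_\alpha$ at successor steps and from compactness at limit steps. By \eqref{evaluation}, $E_\gamma(y)$ consists of a single point $s(y)$, and $\Theta_\alpha\circ s=t_\alpha$. No measure has been used so far.

Now fix a Radon measure $\nu$. In Steps 2 and 3 we show by induction that every $t_\alpha:C\to M_\alpha$ is $\nu$-measurable. Fix $\alpha$, put $I=\{\beta\mid\beta<\alpha\}$, and assume that $t_\beta$ is measurable for $\beta\in I$. For $J\subseteq I$ define a closed equivalence relation on $K$ by
\[
x\sim_Jx'\iff\pi(x)=\pi(x')\ \text{ and }\ \Theta_\beta(x)=\Theta_\beta(x')\text{ for all }\beta\in J.
\]
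Let $S_J(x)\in\calK(M_\alpha)$ be the image of the class of $x$ under $\Theta_\alpha$. Then
\begin{equation}\label{talpha}
t_\alpha(y)=c_\alpha\big(S_I(s(y))\big).
\end{equation}

\emph{Step 2: for countable $J\subseteq I$, the map $y\mapsto S_J(s(y))$ is measurable.} The space $M_J=\prod_{\beta\in J}M_\beta$ is compact and metrizable, and $t_J=(t_\beta)_{\beta\in J}:C\to M_J$ is measurable. For closed $B\subseteq M_\alpha$, the set $S_J(s(y))$ meets $B$ if and only if $(y,t_J(y))$ lies in the compact set
\[
\big\{(\pi(x),(\Theta_\beta(x))_{\beta\in J})\mid x\in K,\ \Theta_\alpha(x)\in B\big\}\subseteq C\times M_J.
\]
Since $M_J$ has a countable base, this set belongs to the product of the two Borel $\sigma$-algebras. This proves the claim. It also settles the case $\alpha=0$, where $I$ is empty.

\emph{Step 3: for $\alpha>0$ there is a countable $J\subseteq I$ with $S_J(s(y))=S_I(s(y))$ for almost every $y\in C$.} We only consider sets $J$ that contain $0$. Suppose that $x$ and $gx$ lie in $K$ and that $x'\sim_Jx$. By \eqref{equivariance}, $\Theta_\beta(gx')=\Theta_\beta(gx)$ for $\beta\in J$. For $\beta=0$ this gives $b(gx')=b(gx)\geq1$. Thus $gx'\in K$ and $gx'\sim_Jgx$. The same argument applies to $g^{-1}$, so
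\begin{equation}\label{homogeneous}
S_J(gx)=\lambda(g)S_J(x).
\end{equation}
In particular, all the sets $S_J(x)$ over one orbit are isometric.

For $n\geq2$ and $r>0$, let $C_J(n,r)$ be the set of those $y\in C$ for which there are points $x_1\sim_J\dots\sim_Jx_n$ in $K\cap\pi^{-1}(y)$ with
\[
\|\Theta_\alpha(x_j)-\Theta_\alpha(x_k)\|\geq r\qquad\text{for }j\neq k.
\]
This set is a continuous image of a closed subset of $K^n$, so it is compact. It decreases as $J$ grows. By compactness of $K^n$, the set $C_I(n,r)$ is the intersection of the sets $C_J(n,r)$ with $J$ finite. By (R1) there is therefore a countable $J$ such that
\[
N=\bigcup_{n\geq2}\ \bigcup_{r\in\mathbb Q,\,r>0}\big(C_J(n,r)\setminus C_I(n,r)\big)
\]
is null.

Let $y\in C\setminus N$. Clearly $S_I(s(y))\subseteq S_J(s(y))$. Suppose that a point $v$ lies in the second set but not in the first. Choose a rational $r>0$ smaller than the distance from $v$ to $S_I(s(y))$. Let $n$ be the largest number of points in the compact set $S_I(s(y))$ with mutual distances at least $r$. Adding $v$ to such a configuration shows that $y\in C_J(n+1,r)$. Since $y\notin N$, also $y\in C_I(n+1,r)$. So for some $x\in K\cap\pi^{-1}(y)$, the set $S_I(x)$ contains $n+1$ points with mutual distances at least $r$. By \eqref{homogeneous} the same holds for $S_I(s(y))$, a contradiction.

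By \eqref{talpha}, Steps 2 and 3, and completeness of $\nu$, the map $t_\alpha$ is measurable. This finishes the induction. Since $\Theta_\alpha:K\to M_\alpha$ is a quotient map, \eqref{evaluation} shows that $f^\alpha|_K$ is a continuous function of $\Theta_\alpha$. Hence $f^\alpha\circ s$ is measurable on $C$ for every $\alpha$.

\emph{Step 4: gluing.} Cover $Y$ by a well-ordered family of open sets $V_i=\pi(\{b_i>1\})$, with $b_i$ as in Step 1. On the Borel set $P_i=V_i\setminus\bigcup_{j<i}V_j$, let $s$ be the section constructed from $b_i$. It takes its values there in a compact set. It remains to show that, for any Radon measure $\nu$, every compact $C\subseteq Y$ is covered by countably many $P_i$ up to a null set.

Only countably many $P_i$ meet $C$ in positive measure. Remove these from $C$, and suppose that the remainder contains a self-supporting set $C'$. Let $i$ be minimal with $C'\cap V_i\neq\emptyset$. Then $C'\cap V_i$ lies in $P_i$ and has positive measure, so $P_i$ was removed. This is a contradiction, and the remainder is null by (R2).
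\end{proof}

The fundamental domain is also measurable as a subset of $X$, which is the form in which the hypothesis appears in \cite[Def.~4.4]{Ju}.

\begin{proposition}[Measurability of the fundamental domain]\label{prop:set}
If $s$ is a $\nu$-measurable section, then $F=s(Y)$ is $\nu^\#$-measurable.
\end{proposition}

\begin{proof}
It suffices to treat $s(C)$ for compact $C\subseteq Y$. Choose $b\in C_c(X)$ that does not vanish identically on any orbit in $C$. Put $L=\supp b\cap\pi^{-1}(C)$ and $Q=G_{L,L}$. For $b\in\calD\subseteq C_c(X)$, consider the closed subgroup
\[
H_\calD(x)=\{h\in G\mid\lambda(h)f_x=f_x\text{ for all }f\in\calD\}\supseteq G_x.
\]
For $x\in L$, the function $b_x\neq0$ vanishes outside $Q$, so $H_\calD(x)\subseteq QQ^{-1}$. Thus $\{(x,h)\mid x\in L,\ h\in H_\calD(x)\}$ is compact, and $x\mapsto m(H_\calD(x))$ is upper semicontinuous on $L$. The intersection of the groups $H_\calD(x)$ with $\calD$ finite is $G_x$. Applying (R1) first on $G$ and then on $L$, we find a countable $\calD$ such that
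\begin{equation}\label{samemeasure}
m(H_\calD(x))=m(G_x)
\end{equation}
for $\nu^\#$-almost every $x\in L$. Replacing $x$ by $gx$ conjugates both groups, so the validity of \eqref{samemeasure} depends only on the orbit. As $A1_L>0$ on $C$, equation \eqref{Weil} shows that \eqref{samemeasure} holds on almost every orbit in $C$.

The set $C_+=\pi(\{x\in L\mid m(G_x)>0\})$ is $\sigma$-compact. By Lusin's theorem, $C$ is, up to a null set, a countable union of compact sets $C'$ with three properties: \eqref{samemeasure} holds over $C'$; the maps $y\mapsto f_{s(y)}$, $f\in\calD$, are continuous on $C'$; and $C'$ is either contained in $C_+$ or disjoint from it. For such a set,
\[
F'=\{x\in\pi^{-1}(C')\mid f_x=f_{s(\pi(x))}\text{ for all }f\in\calD\}
\]
is closed and contains $s(C')$, and $\{g\mid g^{-1}s(y)\in F'\}=H_\calD(s(y))$ for $y\in C'$. If $C'\subseteq C_+$, then \eqref{samemeasure} forces $H_\calD(s(y))=G_{s(y)}$, so $s(C')=F'$. Otherwise $F'$ is null by \eqref{Weil}. In both cases $s(C')$ is measurable. The rest of $s(C)$ lies over a null set and is null.
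\end{proof}

\subsection{Integration on fundamental domains}

Fix a Radon measure $\nu$ on $Y$ and a $\nu$-measurable section $s$. The following lemma replaces separability of $C_c(X)$.

\begin{lemma}[Countable approximation]\label{lem:approx}
Let $C\subseteq Y$ be compact and let $E\subseteq L^2(G)$ be a separable subspace. There is a countable set $\calD\subseteq C_c(X)$ such that, for almost every $y\in C$,
\[
E\cap L^2(G)^{G_{s(y)}}\subseteq\overline{\{f_{s(y)}\mid f\in\calD\}}.
\]
\end{lemma}

\begin{proof}
For non-empty $\calD\subseteq C_c(X)$ put $d_\calD(\xi,x)=\inf_{f\in\calD}\|\xi-f_x\|$, and write $d=d_{C_c(X)}$. These functions are $1$-Lipschitz in $\xi$ and upper semicontinuous in $x$. By \eqref{equivariance},
\[
d_\calD(\xi,g^{-1}x)=d_\calD(\lambda(g)\xi,x),
\]
and the right-hand side is continuous in $g$.

Let $(\xi_n)$ be dense in $E$, and let $O\subseteq X$ be an open $\sigma$-compact set that contains $s(y)$ for almost every $y\in C$. By (R1), applied to the functions $d_\calD(\xi_n,\cdot)$ with $\calD$ finite, there is a countable $\calD$ for which the Borel set
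\[
B=\{x\in O\mid d_\calD(\xi_n,x)\neq d(\xi_n,x)\text{ for some }n\}
\]
is $\nu^\#$-null. By \eqref{Weil}, for almost every $y\in C$ we have both $s(y)\in O$ and $g^{-1}s(y)\notin B$ for almost every $g$. For such $y$ there are $g$ arbitrarily close to $e$ with $g^{-1}s(y)\in O\setminus B$. Continuity in $g$ gives $d_\calD(\xi_n,s(y))=d(\xi_n,s(y))$ for all $n$. Hence $d_\calD(\xi,s(y))=d(\xi,s(y))$ for all $\xi\in E$. By Lemma \ref{lem:orbital}(ii), the right-hand side vanishes if $\xi\in L^2(G)^{G_{s(y)}}$.
\end{proof}

Vector-valued $L^2$-spaces are understood in the sense of Bochner. Thus $L^2(Y,\nu;\calH)=L^2(Y,\nu)\otimes\calH$ for any Hilbert space $\calH$, and every element of this space is essentially separably valued.

\begin{theorem}[Weil transform]\label{thm:transform}
The formula $\calW f(y)=f_{s(y)}$ defines a Hilbert space isomorphism from $L^2(X,\nu^\#)$ onto
\begin{equation}\label{range}
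\big\{\Phi\in L^2(Y,\nu;L^2(G))\mid\Phi(y)\in L^2(G)^{G_{s(y)}}\text{ for almost every }y\big\}.
\end{equation}
It satisfies $\calW\kappa(h)=(1\otimes R_h)\calW$ for $h\in G$.
\end{theorem}

\begin{proof}
By \eqref{Weil}, every $f\in L^2(X,\nu^\#)$ satisfies
\[
\int_Y\|f_{s(y)}\|^2\d\nu(y)=\int_YA|f|^2\d\nu=\|f\|^2.
\]
We have seen that $\calW f$ is strongly measurable for $f\in C_c(X)$. For general $f$, choose $f^n\in C_c(X)$ with $\sum_n\|f-f^n\|^2<\infty$. The displayed identity gives $\calW f^n\to\calW f$ almost everywhere. So $\calW$ is a well-defined isometry, and by \eqref{equivariance} it maps into \eqref{range}.

For surjectivity we use the orthogonality argument familiar from the theory of range functions \cite{Hel}. The range of $\calW$ is closed. Let $\Phi$ belong to \eqref{range} and be orthogonal to it. For $f\in C_c(X)$ and $\psi\in C_c(Y)$ we have $\calW((\psi\circ\pi)f)=\psi\,\calW f$. Hence $\langle\Phi(y),f_{s(y)}\rangle=0$ outside a null set that depends on $f$. Let $E$ be a separable subspace containing almost all values of $\Phi$, let $C\subseteq Y$ be compact, and take $\calD$ from Lemma \ref{lem:approx}. For almost every $y\in C$, the vector $\Phi(y)$ is orthogonal to $\{f_{s(y)}\mid f\in\calD\}$ and lies in the closure of this set. So $\Phi=0$ almost everywhere on each compact set, that is, $\Phi=0$.

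Finally, $h_*\nu^\#=\Delta(h)\nu^\#$ gives $(\kappa(h)f)_x(g)=\Delta(h)^{1/2}f(h^{-1}g^{-1}x)=R_hf_x(g)$.
\end{proof}

\subsection{Lusin measurability}

A section is \emph{Lusin measurable} if, for every compact $C\subseteq Y$ and every $\eps>0$, it is continuous on a compact set $C'\subseteq C$ with $\nu(C\setminus C')<\eps$. This is Bourbaki's notion of a measurable map. We determine when Definition \ref{def:section} can be strengthened to it.

\begin{theorem}[Lusin measurable sections]\label{thm:Lusin}
Let $G$ be an lcH group.
\begin{enumerate}
\item[(i)] If $G$ is metrizable, every $\nu$-measurable section of a proper action of $G$ is Lusin measurable.
\item[(ii)] If $G$ is not metrizable, it has a proper action with compact orbit space $Y$, and there is a Radon probability measure on $Y$, such that no section is continuous on any compact set of positive measure.
\end{enumerate}
\end{theorem}

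\begin{proof}
(i) Let $C\subseteq Y$ be compact and $\eps>0$. By Definition \ref{def:section} there is a compact set $K=\{b\geq1\}$, with $b\in C_c(X)$, such that $\nu(C\setminus s^{-1}(K))<\eps$. Let $G_0$ be an open $\sigma$-compact subgroup containing $G_{K,K}$. It is second countable, so Lemma \ref{lem:approx} applies to $E=L^2(G_0)$ and yields a countable set $\calD$. Choose a compact set $C'\subseteq C\cap s^{-1}(K)$ with $\nu(C\setminus C')<\eps$, on which the conclusion of that lemma holds and all maps $y\mapsto f_{s(y)}$, $f\in\calD$, are continuous. Then
\[
K'=\{x\in K\cap\pi^{-1}(C')\mid f_x=f_{s(\pi(x))}\text{ for all }f\in\calD\}
\]
is compact. If $hs(y)\in K'$, then $h\in G_0$, and $\lambda(h)$ fixes every left $G_{s(y)}$-invariant function in $C_c(G_0)$. These functions separate the cosets of $G_{s(y)}$ in $G_0$, so $h\in G_{s(y)}$. Thus $K'=s(C')$, and $s|_{C'}$ is the inverse of a continuous bijection between compact spaces.

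(ii) Let $G_1$ be an open almost connected subgroup of $G$, and let $H$ be a maximal compact subgroup of $G_1$. By the Malcev--Iwasawa theorem, see \cite[Appendix]{Ab}, there is a subset $D\subseteq G_1$, homeomorphic to a Euclidean space, such that multiplication $D\times H\to G_1$ is a homeomorphism. Hence $H$ is not metrizable. Choosing representatives for $G/G_1$, we also obtain a continuous map $r:G\to H$ with $r(gh)=r(g)h$ for $h\in H$.

Realize each $\sigma\in\widehat H$ by unitary matrices of size $d=d_\sigma$, and put
\[
V_\sigma=\{v\in\C^{d\times(d+d^2)}\mid vv^*=1\},\qquad Z_\sigma=V_\sigma\cup\{0\}.
\]
The Stiefel manifold $V_\sigma$ is $2d^2$-connected. The group $H$ acts on $Z_\sigma$ by $v\mapsto\sigma(h)v$. Give each $Z_\sigma$ an invariant probability measure of full support, and let $\omega$ be the Radon product measure on $Z=\prod_\sigma Z_\sigma$. Let $X=G\times_HZ$ be the quotient of $G\times Z$ by $(g,z)\sim(gh^{-1},hz)$. This is a proper $G$-space with orbit space $Y=H\backslash Z$. Let $\nu$ be the image of $\omega$.

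Suppose that a section is continuous on a compact set of positive measure, and let $S$ be the preimage of that set in $Z$. Composing the section with the continuous map $[g,z]\mapsto r(g)z$, we get a continuous map $t:S\to Z$ with
\[
t(z)\in Hz,\qquad t(hz)=t(z),\qquad z\in S,\ h\in H.
\]

We claim that $S$ contains $\{z_J\}\times\prod_{\sigma\notin J}Z_\sigma$ for some countable $J\subseteq\widehat H$ and some $z_J\in Z_J=\prod_{\sigma\in J}Z_\sigma$. This is a form of a theorem of Kakutani \cite{Kak}, and the argument is short. By (R1), the open set $O=Z\setminus S$ contains a countable union $O'$ of basic open sets with $\omega(O\setminus O')=0$. The set $O'$ is the preimage of an open set $O_J\subseteq Z_J$ for some countable $J$. Choose a self-supporting set $S_J\subseteq Z_J\setminus O_J$ and a point $z_J\in S_J$. If some $(z_J,w)$ were in $O$, it would have an open product neighborhood $B_1\times B_2\subseteq O$. Then $(B_1\cap S_J)\times B_2\subseteq O\setminus O'$ would have positive measure. This proves the claim.

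Since $H$ is not metrizable, $N=\bigcap_{\sigma\in J}\ker\sigma$ is non-trivial. Choose $\tau\in\widehat H$ that is non-trivial on $N$. Then $\tau\notin J$, and the compact Lie group $\tau(N)$ contains an element $a=\tau(h)$, $h\in N$, of prime order $p$. For $v\in V_\tau$, let $z(v)\in S$ have the coordinates $z_J$ on $J$, $v$ at $\tau$, and $0$ elsewhere. Then $hz(v)=z(av)$. The $\tau$-coordinate $t_\tau(z(v))$ lies in $\tau(H)v$, so
\[
u(v)=v\,t_\tau(z(v))^*
\]
defines a continuous map $u:V_\tau\to\mathrm U(d_\tau)$ with $u(av)=a\,u(v)$. The element $a$ generates free actions of $\Z/p$ on both manifolds. By Dold's theorem \cite{Do}, there is no $\Z/p$-equivariant map from a $k$-connected free $\Z/p$-complex to a free $\Z/p$-complex of dimension at most $k$. As $\dim\mathrm U(d_\tau)=d_\tau^2$, this is a contradiction.
\end{proof}

\section{The Zak transform for arbitrary groups}\label{sec:Zak}

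\subsection{The Plancherel transform}

We recall the Plancherel theorem for an arbitrary lcH group, due in this form to Terp \cite{Terp}. Let $\VN(G)=\lambda(G)''$. We write $L^2(\widehat G)$ for the spatial $L^2$-space of $\VN(G)$ with respect to the canonical weight on its commutant. This is a Hilbert space of closed operators on $L^2(G)$, on which $\VN(G)$ acts by left and right multiplication. Regard $\Delta$ as a multiplication operator. Terp's theorem, composed with the unitary $u(g)\mapsto\Delta(g)^{-1/2}u(g^{-1})$, states that
\begin{equation}\label{Fourier}
\widehat u=\Delta^{1/2}\int_Gu(g)\lambda(g)^*\d g,\qquad u\in C_c(G),
\end{equation}
extends to a Hilbert space isomorphism $L^2(G)\to L^2(\widehat G)$. We denote its inverse by $a\mapsto a^\vee$. A change of variables, together with $\lambda(h)\Delta^{1/2}\lambda(h)^*=\Delta(h)^{-1/2}\Delta^{1/2}$, gives
\begin{equation}\label{covariance}
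\widehat{\lambda(h)u}=\widehat u\,\lambda(h)^*,\qquad\widehat{R_hu}=\lambda(h)\,\widehat u.
\end{equation}
For a compact subgroup $H$ with normalized Haar measure, let $p_H=\int_H\lambda(h)\d h$. This is the orthogonal projection onto $L^2(G)^H$. Averaging the first identity in \eqref{covariance} over $H$ shows that
\begin{equation}\label{fixed}
\{\widehat u\mid u\in L^2(G)^H\}=L^2(\widehat G)\,p_H.
\end{equation}

In two cases there is a more concrete realization of $L^2(\widehat G)$, for which \eqref{covariance} and \eqref{fixed} hold by the same computation.

If $G$ is abelian, it is the $L^2$-space of the dual group. Here $\lambda(h)$ acts as multiplication by $\chi\mapsto\chi(h)$, and $p_H$ is the indicator function of the annihilator $H_G^\bot$.

If $G$ is second countable and of type I, but possibly not unimodular, we use the theorem of Duflo and Moore \cite{DM}. It provides a measure $\mu_{\widehat G}$ on the unitary dual and a measurable field of injective positive self-adjoint operators $D_\sigma$ with $\sigma(h)D_\sigma\sigma(h)^*=\Delta(h)^{-1/2}D_\sigma$, such that $\widehat u(\sigma)=D_\sigma\int_Gu(g)\sigma(g)^*\d g$ extends to an isomorphism from $L^2(G)$ onto $\int^\oplus\HS(\calH_\sigma)\d\mu_{\widehat G}(\sigma)$. Here $\lambda(h)$ acts as $\sigma(h)$, and $p_H$ acts as the projection onto the space $\calH_\sigma^H$ of $H$-fixed vectors. As in \cite{Ju}, we put $H_G^\bot=\{\sigma\mid\calH_\sigma^H\neq0\}$.

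\subsection{The Zak transform on $L^2(X)$}

Let $(X_0,\nu,q)$ be a Weil model of $(X,\mu)$, and let $s$ be a $\nu$-measurable section for the action on $X_0$, with image $F$. We transport $\nu$ and its $\sigma$-algebra to $F$ by the bijection $s$, and call the resulting measure $\mu_F$.

\begin{definition}[Zak transform]
The Zak transform of $f\in L^2(X,\mu)$ is
\[
\calZ f(x_0)=\big((q^{-1/2}f)_{x_0}\big)^\wedge\in L^2(\widehat G),\qquad x_0\in F,
\]
where $q^{-1/2}f$ is regarded as an element of $L^2(X_0,\nu^\#)$.
\end{definition}

By \eqref{Weil} this is defined for almost every $x_0$. On the dense subspace $q^{1/2}C_c(X_0)$ it is given at every point by
\begin{equation}\label{Zak}
\calZ f(x_0)=\Delta^{1/2}\int_G(q^{-1/2}f)(g^{-1}x_0)\,\lambda(g)^*\d g.
\end{equation}
The direct integral in the following theorem is the space of all $\Phi\in L^2(F,\mu_F;L^2(\widehat G))$ with $\Phi(x_0)=\Phi(x_0)p_{G_{x_0}}$ almost everywhere.

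\begin{theorem}[Zak transform on dissipative $G$-spaces]\label{thm:Zak}
Let $G$ be an arbitrary lcH group and $(X,\mu)$ a dissipative $G$-space. Then $(X,\mu)$ has a Weil model with a measurable section. For every such choice, $F$ is a $\mu$-measurable set, and the Zak transform is a Hilbert space isomorphism
\begin{equation}\label{isomorphism}
\calZ:L^2(X,\mu)\longrightarrow\int_F^\oplus L^2(\widehat G)\,p_{G_{x_0}}\d\mu_F(x_0).
\end{equation}
For $f\in L^2(X,\mu)$, $h\in G$ and almost every $x_0\in F$,
\begin{align}
\calZ[\kappa(h)f](x_0)&=\lambda(h)\,\calZ f(x_0),\label{intertwining}\\
(q^{-1/2}f)(g^{-1}x_0)&=(\calZ f(x_0))^\vee(g)\quad\text{for almost every }g\in G.\label{inversion}
\end{align}
\end{theorem}

\begin{proof}
A Weil model exists by Theorem \ref{thm:Weil}, and it has a measurable section by Theorem \ref{thm:section}. The set $F$ is measurable by Proposition \ref{prop:set}.

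The Zak transform is a composition of three maps. The first is $f\mapsto q^{-1/2}f$. It is an isomorphism $L^2(X,\mu)\to L^2(X_0,\nu^\#)$, and it intertwines the two representations $\kappa$ by the chain rule for Radon--Nikodym derivatives. The second is the isomorphism $\calW$ onto the space \eqref{range}, from Theorem \ref{thm:transform}. The third is the Plancherel transform, applied at each point of $F$. By \eqref{fixed}, it maps \eqref{range} isometrically onto the direct integral in \eqref{isomorphism}.

Equation \eqref{intertwining} follows from Theorem \ref{thm:transform} and \eqref{covariance}. Equation \eqref{inversion} follows from the definition.
\end{proof}

Inserting the concrete realizations of $L^2(\widehat G)$ gives the following.

\begin{corollary}[Abelian and type I groups]\label{cor:concrete}
Let $(X,\mu)$ be dissipative.
\begin{enumerate}
\item[(i)] If $G$ is abelian, the transform $\int_G(q^{-1/2}f)(g^{-1}x_0)\overline{\chi(g)}\d g$ extends to an isomorphism from $L^2(X,\mu)$ onto $\int_F^\oplus L^2((G_{x_0})_G^\bot)\d\mu_F(x_0)$.
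\item[(ii)] If $G$ is second countable and of type I, the transform
\[
\calZ f(x_0,\sigma)=D_\sigma\int_G(q^{-1/2}f)(g^{-1}x_0)\,\sigma(g)^*\d g
\]
extends to an isomorphism from $L^2(X,\mu)$ onto
\[
\int_F^\oplus\int_{(G_{x_0})_G^\bot}^\oplus\HS\big(\calH_\sigma^{G_{x_0}},\calH_\sigma\big)\d\mu_{\widehat G}(\sigma)\d\mu_F(x_0).
\]
\end{enumerate}
\end{corollary}

For a Weil $G$-space and a unimodular group we may take $X_0=X$, $q=1$ and $D_\sigma=1$. This gives the isomorphisms of \cite[Thms.~3.4 and 4.7]{Ju}, with the existence of $F$ now part of the conclusion. For groups that are not of type I, the decomposition into irreducible representations is in general not unique, and \eqref{isomorphism} does not assert one.

If the action on $X$ is already proper, the sets $X_i$ in Proposition \ref{prop:model} are closed and carry the induced topology. A universally measurable section for $X$ then restricts to a measurable section of the model. In this case a single fundamental domain serves for all quasi-invariant Radon measures.

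\subsection{Necessity of dissipativity}

One might hope that other weights or base points would give a Zak transform for more actions. To exclude this, we isolate a property that all such transforms share. Let $M_u$ denote multiplication by $u$.

\begin{definition}[Local intertwiner]
Let $(X,\mu)$ be a nonsingular $G$-space and $\calH$ a Hilbert space. A bounded operator $T:L^2(X,\mu)\to\calH\otimes L^2(G)$ is a local intertwiner if $T\kappa(h)=(1\otimes R_h)T$ for all $h\in G$, and
\[
\langle(1\otimes M_u)Tf_1,Tf_2\rangle=0\qquad\text{whenever }u\in C_c(G)\text{ and }f_1f_2=0.
\]
\end{definition}

The second condition holds for every operator into $L^2(\Omega;L^2(G))$ of the form
\begin{equation}\label{weighted}
Tf(\omega)(g)=w(\omega,g)\,f(g^{-1}x_\omega),
\end{equation}
whatever the measure space $\Omega$, the points $x_\omega\in X$ and the weight $w$ are. After the Plancherel transform, the first condition becomes \eqref{intertwining}.

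\begin{theorem}[Actions that admit a Zak transform]\label{thm:converse}
For an arbitrary lcH group $G$ and a nonsingular $G$-space $(X,\mu)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(X,\mu)$ is dissipative.
\item[(ii)] $(X,\mu)$ has a proper model.
\item[(iii)] $(X,\mu)$ has a Weil model with a measurable section, and the Zak transform is an isomorphism \eqref{isomorphism} satisfying \eqref{intertwining}.
\item[(iv)] There is an injective local intertwiner on $L^2(X,\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Propositions \ref{prop:transporter} and \ref{prop:model}. Theorem \ref{thm:Zak} shows that (i) implies (iii). If (iii) holds, $f\mapsto\calW(q^{-1/2}f)$ is an isometric intertwiner of the form \eqref{weighted}, so (iv) holds.

Assume (iv). We use $T$ to produce integrable elements of $L^\infty(X,\mu)$ in the sense of Connes and Takesaki \cite{CT}. For $0\leq u\in C_c(G)$ put $B_u=T^*(1\otimes M_u)T$. By locality, $B_u$ commutes with multiplication by every indicator function. For a Radon measure, $L^\infty(X,\mu)$ is maximal abelian on $L^2(X,\mu)$. So $B_u$ is multiplication by a function $a_u\geq0$. The intertwining property gives $\kappa(h)B_u\kappa(h)^*=B_{u(\cdot\,h)}$. Viewing $Tf$ as an element of $L^2(G;\calH)$, we obtain
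\begin{equation}\label{integrable}
\int_Xa_u(h^{-1}x)|f(x)|^2\d\mu(x)=\int_Gu(gh)\|Tf(g)\|^2\d g,\qquad f\in L^2(X,\mu).
\end{equation}

Let $L\subseteq X$ be compact with $\mu(L)>0$. Since $T1_L\neq0$, we can choose $u$ with $\int_La_u\d\mu>0$. Then $a_u\geq\eps>0$ on some compact set $K\subseteq L$ of positive measure. Equation \eqref{integrable} with $f=1_K$ gives
\[
\eps\,\mu(K\cap hK)\leq\int_Gu(gh)\|T1_K(g)\|^2\d g.
\]
Integrating over $h$, we find $\int_G\mu(K\cap hK)\d h\leq\eps^{-1}\|u\|_1\|T1_K\|^2<\infty$. This proves (i).
\end{proof}

Locality cannot be omitted from (iv). For the action of the affine group on $\R$, the continuous wavelet transform embeds $\kappa$ into the regular representation. But the stabilizers are not compact, so the action is not dissipative.

\section{Applications of the Zak transform}\label{sec:applications}

\subsection{A Bloch--Floquet theorem}

For an invariant operator, the Zak transform separates the variable in the fundamental domain from the group variable. For general groups this takes the following form. For countable groups with a tiling set, compare the description of invariant subspaces in \cite{BHPat1,BHPat2}.

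\begin{corollary}[Invariant operators and subspaces]
Let $(X,\mu)$ be dissipative. Put $Vf=\calW(q^{-1/2}f)$, let $P=VV^*$ be the projection onto the space \eqref{range}, and let
\[
\calM=\mathcal B(L^2(F,\mu_F))\,\overline\otimes\,\VN(G).
\]
Then $P\in\calM$, and $B\mapsto VBV^*$ is an isomorphism from the commutant of $\kappa$ onto $P\calM P$. In particular, the closed invariant subspaces of $L^2(X,\mu)$ correspond to the projections in $\calM$ below $P$.
\end{corollary}

\begin{proof}
The commutant of the right regular representation is $\VN(G)$, so the commutant of $1\otimes R$ is $\calM$. By Theorem \ref{thm:transform}, $V$ identifies $\kappa$ with the restriction of $1\otimes R$ to the invariant subspace given by $P$. Hence $P\in\calM$, and the commutant of this restriction is $P\calM P$.
\end{proof}

This applies, for instance, to the spectral projections of an invariant Schr\"odinger operator.

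\subsection{Examples}

We close with three situations that are not covered by \cite{Ju}.

{\bf A non-proper action.} Let $\Z$ act on $\R^2$ by $n\cdot x=(2^nx_1,2^{-n}x_2)$, as in \cite[Sec.~2.1]{Ju}. Let $\mu$ be area plus length on the two coordinate axes. Neighborhoods of two points on different axes have an infinite transporter, so no invariant subspace of full measure is proper in the induced topology. A Weil model is the topological sum of $\{x_1x_2\neq0\}$ and the two punctured axes, with $q=1$ on the first part and $q(x)=1/|x|$ on the axes. We may take
\[
F=\{1\leq|x_1|<2\}\cup\{x_1=0,\ 1\leq|x_2|<2\},\qquad\mu_F=(q\mu)|_F.
\]
Then $\sum_n(q^{-1/2}f)(2^{-n}x_1,2^nx_2)e^{-in\theta}$ defines an isomorphism from $L^2(\R^2,\mu)$ onto $L^2(F\times\T)$.

{\bf A non-unimodular group.} The similarity group $G=\R^n\rtimes(\R_{>0}\times\mathrm O(n))$ acts transitively on the upper half-space $\mathbb H^{n+1}$, with stabilizer $\mathrm O(n)$. Its Plancherel measure is carried by the representations induced from a non-trivial character of $\R^n$ and an irreducible representation $\tau$ of $\mathrm O(n-1)$. By Frobenius reciprocity, only the one with trivial $\tau$ has $\mathrm O(n)$-fixed vectors. This is the natural representation on $L^2(\R^n)$, and its fixed vectors are the radial functions. Corollary \ref{cor:concrete} therefore identifies $L^2(\mathbb H^{n+1})$ with $\HS(L^2_{\rm rad}(\R^n),L^2(\R^n))$.

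{\bf Borel actions.} Let a second countable lcH group act in a Borel way on a standard Borel space with a quasi-invariant $\sigma$-finite measure. The space embeds as an invariant Borel subset of a compact metric $G$-space \cite{Var}, and an equivalent finite measure is a Radon measure there. The sets $K_i$ of Proposition \ref{prop:model} can be chosen inside this subset. So Theorems \ref{thm:Zak} and \ref{thm:converse} also apply to such actions, which carry no topology to begin with.

\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:orbital}]
(i) For $x$ in a compact set $L$, the function $f_x$ vanishes outside the compact set $G_{\supp f,L}$. Since $(g,x)\mapsto f(g^{-1}x)$ is continuous, $x\mapsto f_x$ is continuous on $L$ in the supremum norm, and hence in $L^1(G)$ and $L^2(G)$. By \eqref{equivariance} and left invariance of $m$, the function $Af$ is well defined. It is continuous and vanishes outside $\pi(\supp f)$.

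(ii) By properness, the orbit $Gx$ is closed, and $G_xg\mapsto g^{-1}x$ is a homeomorphism from $G_x\backslash G$ onto it \cite[III, \S4]{BouT}. By Tietze's theorem, every left $G_x$-invariant function in $C_c(G)$ is therefore of the form $f_x$ with $f\in C_c(X)$. These functions form the space $p_{G_x}C_c(G)$, which is dense in $L^2(G)^{G_x}$.

(iii) The positive functional $f\mapsto\int_YAf\d\nu$ on $C_c(X)$ defines a unique Radon measure $\nu^\#$. Let $K\subseteq X$ be compact, and fix $b\in C_c(X)$ with $b\geq1_K$. The functions $f\in C_c(X)$ with $1_K\leq f\leq b$ form a downward directed family with infimum $1_K$. By (R1) on $G$, we have $\inf_fAf=A1_K$ pointwise. By (R1) on $X$ and on $Y$, equation \eqref{Weil} holds for $1_K$.

The Borel subsets $B$ of a fixed compact set for which $A1_B$ is Borel and \eqref{Weil} holds form a Dynkin system. It contains all compact subsets, and hence all Borel subsets. Monotone convergence gives \eqref{Weil} in the stated generality.

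The identity $A(f(h\,\cdot))=\Delta(h)Af$ gives $h_*\nu^\#=\Delta(h)\nu^\#$. Finally, let $N\subseteq Y$ be null and $K\subseteq X$ compact. Then $N\cap\pi(K)$ lies in a Borel null set $N'$, and \eqref{Weil} shows that $K\cap\pi^{-1}(N')$ is null. So $\pi^{-1}(N)$ is null.
\end{proof}

\end{document}
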